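\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hd}{\mathcal H^{d-1}}
\newcommand{\Ld}{\mathcal L^d}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title[Eigenerosion and Griffith's criterion]{Eigenerosion and Griffith's criterion:\\ non-convergence, locking, and a convergent local scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{49J45, 65N30, 74R10, 74S05}
\keywords{Brittle fracture, eigenfracture, eigenerosion, local minimality, quasi-static evolution.}

\begin{abstract}
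Eigenerosion is the element-by-element descent algorithm used to compute with the eigenfracture model. We prove that it does not approximate Griffith fracture. In every dimension and on every shape-regular mesh, in linearized elasticity as well as in the scalar case, it dissipates at least $1+c$ times the surface energy, with $c>0$ independent of the discretization parameters. In three dimensions it also locks: on any quasi-uniform mesh of size $h$ fitted to a straight crack front, no element is eroded below an energy release rate of order $(\eps/h)^{1/2}$, even if the release is evaluated exactly. In the scalar case and in any dimension, we then show that convergence is restored if each descent step may add an arbitrarily small but fixed area $a$. The limit is a quasi-static evolution with free crack path. It is locally stable at all times, satisfies Griffith's criterion and the exact energy balance outside finitely many times, and crosses no energy barrier higher than $a$.
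\end{abstract}

\maketitle

\section{Introduction}

In the theory of {\sc Francfort} and {\sc Marigo} \cite{FM}, a brittle crack grows irreversibly so as to minimize the sum of the elastic energy and the crack area. The crack path is thus an outcome of the model. Such evolutions exist in the scalar case \cite{DT1,FL}, in nonlinear elasticity \cite{DFT}, and in planar linearized elasticity \cite{FS}. They rest on \emph{global} minimality, which lets a crack jump over energy barriers of any height. Notions based on local stability have been developed for a prescribed path \cite{TZ}, for planar cracks with boundedly many components \cite{DT2,DRST}, and by {\sc Larsen} \cite{Lar} without topological restrictions.

For computations the crack has to be regularized. In the eigenfracture model of {\sc Schmidt, Fraternali}, and {\sc Ortiz} \cite{SFO}, it is replaced by a set $\Gamma$ on which an eigenstrain relaxes the stress, and the energy reads
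\begin{equation}\label{E1}
\int_{\Omega\setminus\Gamma}Q(Du)\dd x+\frac1{2\eps}\Ld(U_\eps(\Gamma)),
\end{equation}
where $U_\eps(\Gamma)$ is the $\eps$-neighborhood of $\Gamma$. On meshes of size $h\ll\eps$ these energies $\Gamma$-converge to the Griffith energy \cite{SFO}. Recently, {\sc Duong} and {\sc Friedrich} \cite{DF1} proved in the scalar case that the associated quasi-static evolutions converge as well. Analogous results are known for phase-field models \cite{Gia,DF2} and for finite-element schemes \cite{GP,CFS}. In all of them the discrete energy is minimized globally at each time step.

Simulations proceed differently. They use the \emph{eigenerosion} algorithm of {\sc Pandolfi} and {\sc Ortiz} \cite{PO}, see also \cite{SQK,WB}. One compares the energy stored in an element with the increase of the second term of \eqref{E1} caused by its removal, erodes an element for which the former is larger, restores equilibrium, and repeats. The convergence of this algorithm to Griffith fracture has been studied numerically \cite{PO}, see also \cite{PWO} for the energies, but it does not follow from the results above. The aim of this paper is to decide whether it holds.

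The answer is negative, for two independent reasons. First, eigenerosion dissipates too much. By Theorem~\ref{thm:excess}, every limit satisfies
\[
\text{elastic energy}+(1+c)\cdot\text{new crack area}\le\text{work of the loading},
\]
where $c>0$ depends only on the dimension, the elastic moduli, and the shape regularity of the meshes. Hence no limit with a growing crack obeys Griffith's energy balance, however $\eps$, $h$, and the time step are coupled. One may hope to repair this by recalibrating the toughness, or by using the exact energy release in place of the stored energy. Theorem~\ref{thm:lock} shows that in three dimensions neither helps. A straight front does not move at all until the energy release rate is of order $(\eps/h)^{1/2}$. The apparent toughness therefore diverges in the very regime $h\ll\eps$ in which the energies converge.

Both defects stem from the size of the steps, and global minimization is not needed to remove them. Fix any $a>0$, and let each step erode the best set of elements whose cost is at most $a$. Theorem~\ref{thm:conv} states that, in the scalar case and in any dimension, this descent converges to an evolution which is stable against all crack extensions of area at most $a$. Energy is conserved except at finitely many times, at which the crack runs through a finite chain of steps of area at most $a$. Griffith's criterion holds, and the initiation load tends to Griffith's value as $a\to0$, see Corollary~\ref{cor:griffith}. To our knowledge, this is the first proof that a local descent for a regularized fracture energy converges to a sharp crack evolution with free path.

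Let us comment on the proofs. The excess dissipation is an elementary discrete version of the polarization effect known from topological derivatives: after an element is removed, its neighbors relax and release a fixed fraction of extra energy. Locking recalls lattice trapping, but it is caused by the neighborhood in \eqref{E1}. One element ahead of a straight front releases energy of order $h^2$, while it costs $h^{3/2}\eps^{1/2}$. To prove this on unstructured meshes we need a decay estimate for finite-element solutions with the sharp exponent of the crack singularity.

The main difficulty in Theorem~\ref{thm:conv} is that a descent passes through unstable states. There it might create surface which is paid for but is invisible in the limit, and which would alter the later evolution. We exclude this by cutting the discrete history into boundedly many pieces and propagating the convergence of energies from one piece to the next. Bounding the size of the steps is an idea of {\sc Efendiev} and {\sc Mielke} \cite{EM}, and jumps made of successive minimization steps appear in the visco-energetic solutions of \cite{MS,DRST}. Local minimality with small barriers is also the theme of \cite{Lar}. Our limit differs in that locality is measured by the added area, a quantity available to the finite-element scheme. We also need the jump transfer of \cite{FL}, first adapted to eigenfracture in \cite{DF1}. We give a different adaptation, which avoids the minimal separating sets used there.

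The model and the results are stated in Section~\ref{sec:setting}. Sections~\ref{sec:excess} and~\ref{sec:lock} contain the proofs of the two negative results. Section~\ref{sec:conv} treats the convergent scheme, up to a stability result which is proved in Section~\ref{sec:stab}. Griffith's criterion is derived in Section~\ref{sec:further}. Appendix~\ref{app} lists the quoted results on $SBV$ and proves a slicing lemma.

\section{The setting and main results}\label{sec:setting}

\subsection{The eigenfracture model}
Let $d\ge2$ and let $\Omega\subset\R^d$ be a bounded polyhedral Lipschitz domain. Displacements take values in $\R^m$. Either $m=1$ and $Du=\nabla u$ (the \emph{scalar case}), or $m=d$ and $Du=\frac12(\nabla u+\nabla u^T)$ (\emph{linearized elasticity}). A \emph{rigid motion} is an affine map $b$ with $Db=0$. Given a positive definite quadratic form $Q$ on the values of $D$, we write $\|f\|_B^2=\int_BQ(f)\dd x$, and $\langle\cdot,\cdot\rangle_B$ for the associated scalar product. We omit $B$ if $B=\Omega$. The toughness is normalized to $1$.

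The initial crack $S\subset\overline\Omega$ is a finite, possibly empty, union of closed $(d-1)$-simplices. The displacement is prescribed outside $\Omega$ by a datum $g\in W^{1,1}([0,1];W^{2,\infty}(\R^d;\R^m))$ with $g(0)=0$. Traction-free parts of $\partial\Omega$ are modeled by including them in $S$.

We fix sequences $\eps_n,h_n,\tau_n\to0$ with $1/\tau_n\in\mathbb N$, and conforming triangulations of $\R^d$ into closed simplices of diameter at most $h_n$. We assume that $\overline\Omega$ is a union of simplices, that $S$ is a union of faces, and that each simplex $T$ contains a ball of radius $c_0\operatorname{diam}T$, with $c_0>0$ fixed. Let $g_n$ be the nodal interpolant of $g$. Let $V_n$ be the space of functions which are affine inside each simplex, continuous on $\R^d\setminus S$, and zero outside $\overline\Omega$.

A \emph{discrete crack} $\Gamma$ is the union of $S$ and of some simplices contained in $\overline\Omega$. We set
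\[
E_n(t,\Gamma)=\min_{u\in g_n(t)+V_n}\|Du\|^2_{\Omega\setminus\Gamma},\qquad
A_n(\Gamma)=\frac{\Ld(U_{\eps_n}(\Gamma))}{2\eps_n},\qquad F_n=E_n+A_n .
\]
This is the energy of \cite{SFO} with the eigenstrain $Du\,1_\Gamma$. For a minimizer $u$, the elastic strain $e_n(t,\Gamma)=Du\,1_{\Omega\setminus\Gamma}$ is the orthogonal projection of $Dg_n(t)$ onto the fields which vanish on $\Gamma$ and are orthogonal to $DV_n$. These spaces decrease as $\Gamma$ grows. Hence, for $\Gamma\subset\Gamma'$,
\begin{gather}
E_n(t,\Gamma)-E_n(t,\Gamma')=\|e_n(t,\Gamma)-e_n(t,\Gamma')\|^2,\label{id1}\\
E_n(t,\Gamma)-E_n(s,\Gamma)=2\int_s^t\langle e_n(r,\Gamma),D\dot g_n(r)\rangle\dd r,\label{id2}\\
0\le E_n(s,\Gamma)-E_n(t,\Gamma)+2\langle e_n(t,\Gamma),Dg_n(t)-Dg_n(s)\rangle\le\|Dg_n(t)-Dg_n(s)\|^2.\label{id3}
\end{gather}

The schemes below start from $\Gamma=S$ and enlarge the crack only at the grid times $i\tau_n$. We denote by $\Gamma_n(t)$ the crack after all erosions at times $\le t$, and put
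\[
e_n(t)=e_n(t,\Gamma_n(t)),\qquad W_n(t)=2\int_0^t\langle e_n(s),D\dot g_n(s)\rangle\dd s .
\]
By \eqref{id2}, $F_n-W_n$ is constant between erosions. The work $W_n$ is bounded because $\|e_n(t)\|\le\|Dg_n(t)\|$, and $A_n(S)\to\Hd(S)$. So any scheme whose erosions do not increase $F_n$ satisfies, with $M$ depending only on the data,
\begin{equation}\label{bound}
A_n(\Gamma_n(1))\le M,\qquad \Ld(\Gamma_n(1))\le2M\eps_n .
\end{equation}

\subsection{Failure of element-wise erosion}
A simplex $T\subset\overline\Omega$ not contained in $\Gamma$ is \emph{erodible} if
\begin{equation}\label{test}
\|e_n(t,\Gamma)\|_T^2\ge A_n(\Gamma\cup T)-A_n(\Gamma).
\end{equation}
An \emph{eigenerosion scheme} repeats the following step any number of times at each grid time: add to $\Gamma$ one erodible simplex, or several pairwise disjoint ones, and recompute the strain. The usual rule takes the simplex with the largest excess in \eqref{test} and stops when none is left. We allow any rule.

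\begin{theorem}[Excess dissipation]\label{thm:excess}
There is $c>0$, depending only on $d$, $Q$, and $c_0$, such that every eigenerosion scheme satisfies, for all $t\in[0,1]$ and with $C$ depending only on the data,
\begin{equation}\label{exc1}
\|e_n(t)\|^2+(1+c)\big(A_n(\Gamma_n(t))-A_n(S)\big)\le W_n(t)+C\eps_n .
\end{equation}
Suppose that for all $t$ we have $e_n(t)\rightharpoonup Du(t)$ in $L^2(\Omega)$ and $\liminf_nA_n(\Gamma_n(t))\ge\Hd(K(t))$, for displacements $u(t)$ and cracks $K(t)\supset S$. Then
\begin{equation}\label{exc2}
\|Du(t)\|^2+(1+c)\,\Hd(K(t)\setminus S)\le2\int_0^t\langle Du(s),D\dot g(s)\rangle\dd s .
\end{equation}
In particular, if Griffith's energy balance holds at time $t$, that is, \eqref{exc2} with equality and with $0$ in place of $c$, then $\Hd(K(t)\setminus S)=0$.
\end{theorem}

The assumption on $K(t)$ is automatic if the displacements converge in measure and $K(t)$ consists of $S$ and the jump sets of $u(s)$, $s\le t$, see Lemma~\ref{lem:lower}. Griffith's balance holds at all times for every evolution in the sense of \cite{FM}. So no such evolution with a growing crack is a limit of eigenerosion.

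For the second result we take $d=3$, and either $Q(\nabla u)=|\nabla u|^2$ or isotropic linearized elasticity. The body is the torus $\Omega=\R^3/\Z^3$. For a fixed $\ell\in(0,\frac12)$ the initial crack and its front are
\[
S=\{|x_1|\le\ell,\ x_3=0\},\qquad\Sigma=\{|x_1|=\ell,\ x_3=0\}.
\]
The load is an average gradient $\bar F\in\R^{m\times3}$. That is, $u-\bar Fx$ is periodic, piecewise affine, and continuous outside $S$. We drop $n$ and $t$ from the notation.

\begin{theorem}[Locking]\label{thm:lock}
There are $\eps_0,C>0$, depending only on $\ell$, $Q$, and $c_0$, with the following property. Let $h\le\eps\le\eps_0$. Consider any triangulation of the torus in which $S$ is a union of faces, and each tetrahedron has diameter at most $h$ and contains a ball of radius $c_0h$. Then every tetrahedron $T$ satisfies
\[
\|e(S)\|_T^2\le E(S)-E(S\cup T)\le C|\bar F|^2\sqrt{h/\eps}\,\big(A(S\cup T)-A(S)\big).
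\]
Thus, as long as $|\bar F|^2<C^{-1}\sqrt{\eps/h}$, no element is erodible, and no single erosion lowers the total energy.
\end{theorem}

The energy release rate of the sharp crack is a quadratic form in $\bar F$ which does not depend on $\eps$ and $h$. Unless it vanishes, Griffith's criterion predicts growth at a finite load. In contrast, for $h/\eps\to0$ the discrete crack eventually stays equal to $S$ under every bounded loading. This remains true if \eqref{test} is multiplied by a fixed calibration factor.

\subsection{Passage to a locally stable crack evolution}
Let now $m=1$ and fix $a>0$. A discrete crack $\Gamma$ is \emph{stable at time $t$} if it solves
\begin{equation}\label{TR}
\min\{F_n(t,\Gamma')\colon\ \Gamma'\supset\Gamma,\ A_n(\Gamma')\le A_n(\Gamma)+a\}.
\end{equation}
The \emph{$a$-local scheme} proceeds as follows. At each grid time, as long as the current crack $\Gamma$ is not stable, it is replaced by a solution of \eqref{TR}. This terminates, since the energy strictly decreases and there are finitely many discrete cracks.

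In the limit, a crack is a rectifiable set $K$ of finite measure with $S\subset K\subset\overline\Omega$. Inclusions between such sets are understood up to $\Hd$-null sets. We put
\begin{align*}
E(t,K)&=\min\{\|\nabla v\|^2\colon\ v-g(t)\in SBV^2(\R^d),\ v=g(t)\text{ outside }\overline\Omega,\ J_v\subset K\},\\
F(t,K)&=E(t,K)+\Hd(K).
\end{align*}
By truncation and Theorem~\ref{A:comp} there is a bounded minimizer. Its gradient is unique, and \eqref{id1}--\eqref{id3} hold for $E$ as well. We call $K'$ an \emph{$a$-extension} of $K$ if $K\subset K'$ and $\Hd(K'\setminus K)\le a$. Given cracks $K(t)$, we write $u(t)$ for a minimizer of $E(t,K(t))$ and $W(t)=2\int_0^t\langle\nabla u(s),\nabla\dot g(s)\rangle\dd s$.

\begin{definition}\label{def}
A family $K(t)$, $t\in[0,1]$, is an \emph{$a$-local quasi-static crack evolution} if the following holds.
\begin{itemize}
\item[\rm(a)] \emph{Irreversibility:} $S=K(0)\subset K(s)\subset K(t)$ for $s\le t$.
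\item[\rm(b)] \emph{Local stability:} $F(t,K(t))\le F(t,K')$ for all $t$ and all $a$-extensions $K'$ of $K(t)$.
\item[\rm(c)] \emph{Energy balance:} There are times $0=s_0\le\dots\le s_N=1$ such that $\Phi(t):=F(t,K(t))-W(t)$ is constant on each interval $(s_{k-1},s_k)$.
\item[\rm(d)] \emph{Locality of jumps:} These times can be chosen together with cracks $S=K_0,\dots,K_N=K(1)$, each an $a$-extension of the previous one, as follows. Let $\Phi_k=F(s_k,K_k)-W(s_k)$.
\begin{itemize}
\item For each $k$, either $\Phi_k=\Phi_{k-1}$, or $s_k=s_{k-1}$ and $K_k$ minimizes $F(s_k,\cdot)$ among the $a$-extensions of $K_{k-1}$.
\item For each $t$ there is $k$ with $s_{k-1}\le t\le s_k$, $K_{k-1}\subset K(t)\subset K_k$, and $\Phi(t)\in\{\Phi_{k-1},\Phi_k\}$.
\end{itemize}
\end{itemize}
\end{definition}

Each increment of area at most $a$ can be swept out continuously by a moving half-space. Along this path $F$ exceeds its starting value by at most $a$. In this sense the evolution crosses no barrier higher than $a$. For large $a$, problem \eqref{TR} is global incremental minimization as in \cite{DF1}, and (b) is global stability.

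\begin{theorem}[Convergence of the local scheme]\label{thm:conv}
Let $m=1$, $a>0$, and $h_n/\eps_n\to0$. Let $\Gamma_n(t)$ be generated by the $a$-local scheme. Then there are a subsequence and an $a$-local quasi-static crack evolution $K(t)$ such that, for all $t\in[0,1]$:
\begin{itemize}
\item[\rm(i)] \emph{Convergence of strains:} $e_n(t)\to\nabla u(t)$ strongly in $L^2(\Omega;\R^d)$.
\item[\rm(ii)] \emph{Convergence of surface energies:} $A_n(\Gamma_n(t))\to\Hd(K(t))$.
\item[\rm(iii)] \emph{Convergence of cracks:} $\frac1{2\eps_n}\Ld|_{U_{\eps_n}(\Gamma_n(t))}\rightharpoonup^*\Hd|_{K(t)}$ as measures.
\end{itemize}
\end{theorem}

\subsection{Further results}
For a crack of arbitrary shape, we define the maximal energy release rate by
\[
G_b(t,K)=\sup_{K'\supset K,\ 0<\Hd(K'\setminus K)\le b}\frac{E(t,K)-E(t,K')}{\Hd(K'\setminus K)},\qquad G(t,K)=\lim_{b\to0}G_b(t,K).
\]

\begin{corollary}[Griffith's criterion]\label{cor:griffith}
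Let $K(t)$ be an $a$-local quasi-static crack evolution. Let $\mu$ be the non-atomic part of the Stieltjes measure of $t\mapsto\Hd(K(t))$.
\begin{itemize}
\item[\rm(i)] $G(t,K(t))\le1$ for all $t$, and $G(t,K(t))=1$ for $\mu$-a.e.\ $t$.
\item[\rm(ii)] Let $g(t)=tg(1)$. Then $K(t)=S$ if $t^2G_a(1,S)<1$, and $K(t)\ne S$ if $t^2G_a(1,S)>1$. As $a\to0$, this threshold tends to Griffith's threshold $t^2G(1,S)=1$.
\end{itemize}
\end{corollary}

\step{Scope of the results.} Theorem~\ref{thm:lock} is asymptotic in $\eps/h$, so it does not conflict with good numerical results at moderate ratios. It is proved for the exact neighborhood $U_\eps$, not for versions rounded to elements or quadrature points. The material-point variant \cite{PLO}, and the simultaneous erosion of adjacent elements in Theorem~\ref{thm:excess}, are not covered. We do not know whether single erosions with the exact release converge in the plane. Theorem~\ref{thm:conv} is scalar and keeps $a$ fixed. We make no claim on the limit $a\to0$ of the whole evolution, nor on the cost of solving \eqref{TR}.

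\section{Excess dissipation}\label{sec:excess}

The gain from relaxation is quantified as follows.

\begin{lemma}[Relaxation around eroded elements]\label{lem:relax}
There is $c>0$, depending only on $d$, $Q$, and $c_0$, such that for every union $B$ of pairwise disjoint simplices of $\overline\Omega$ not contained in $\Gamma$,
\[
E_n(t,\Gamma)-E_n(t,\Gamma\cup B)\ge(1+c)\|e_n(t,\Gamma)\|_B^2-c\|Dg_n(t)\|_B^2 .
\]
\end{lemma}

\begin{proof}
Functions in $V_n$ are determined by their nodal values. Here a vertex on $S$ carries one node for each component of its open star minus $S$. A node is \emph{clamped} if it belongs to a simplex outside $\Omega$. Let $u$ be a minimizer for $E_n(t,\Gamma)$ and $w=u-g_n(t)$.

For each simplex $T$ of $B$ we choose a rigid motion $b_T$ which vanishes at the clamped nodes of $T$ and satisfies
\begin{equation}\label{rigid}
|w-b_T|\le C\operatorname{diam}(T)\,|Dw|\quad\text{on }T.
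\end{equation}
To do so, let $x_0$ be a node of $T$, clamped if possible. If $m=1$, take $b_T=w(x_0)$. If $m=d$, let $Y$ be the skew part of $\nabla w$ on $T$. Let $\Pi$ be the orthogonal projection whose kernel is spanned by the differences of clamped nodes of $T$, and take $b_T(x)=w(x_0)+\Pi Y\Pi(x-x_0)$. From $\nabla w\,(I-\Pi)=0$ we get $Y(I-\Pi)=-Dw\,(I-\Pi)$. As $Y$ is skew, this gives $|Y-\Pi Y\Pi|\le2|Dw|$, and \eqref{rigid} follows.

Let $v\in V_n$ equal $w-b_T$ at the nodes of each simplex $T$ of $B$, and zero at all other nodes. Then $Dv=Dw$ on $B$. By shape regularity each simplex meets boundedly many others, all of comparable size. So \eqref{rigid} yields $\|Dv\|^2_{\Omega\setminus B}\le C_1\|Dw\|_B^2$. Set $c=1/C_1$. Equilibrium gives $\langle Du,Dv\rangle_{\Omega\setminus(\Gamma\cup B)}=-\langle Du,Dw\rangle_B$. Using $u+cv$ as a competitor for $\Gamma\cup B$, we find
\[
E_n(t,\Gamma)-E_n(t,\Gamma\cup B)\ge\|Du\|_B^2+2c\langle Du,Dw\rangle_B-c\|Dw\|_B^2 .
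\]
The right-hand side equals $(1+c)\|Du\|_B^2-c\|Du-Dw\|_B^2$, which is the claim.
\end{proof}

The constant is not small. Take $Q=|\cdot|^2$ on the equilateral planar mesh, a single triangle without clamped nodes, and $b_T$ the mean of $w$. Counting edges gives $C_1=11/3$. The true release then exceeds the stored energy by at least $27\%$.

\begin{proof}[Proof of Theorem \ref{thm:excess}]
Suppose that $B$ is eroded in one step. The set $U_{\eps_n}(\Gamma\cup B)\setminus U_{\eps_n}(\Gamma)$ is the union of the corresponding sets for the single simplices. So \eqref{test} gives
\[
A_n(\Gamma\cup B)-A_n(\Gamma)\le\|e_n(t,\Gamma)\|_B^2 .
\]
By \eqref{id1}, the right-hand side is at most the energy release. Hence $F_n$ does not increase and \eqref{bound} holds. By Lemma~\ref{lem:relax}, each step increases $E_n+(1+c)A_n$ by at most $C\Ld(B)$. Summing over all steps and using \eqref{id2} and \eqref{bound}, we obtain \eqref{exc1}.

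Under the additional assumptions, dominated convergence shows that $W_n(t)$ tends to the right-hand side of \eqref{exc2}. Then \eqref{exc2} follows from lower semicontinuity and $A_n(S)\to\Hd(S)$.
\end{proof}

We also record the lower bound for the surface energy. It is the slicing argument of \cite{SFO}, applied to several displacements at once. The proof is in Appendix~\ref{app}.

\begin{lemma}[Lower bound]\label{lem:lower}
Let $O\supset\overline\Omega$ be open and bounded, and let $\Gamma_n$ be discrete cracks. For $j\in\mathbb N$, let $v_n^j$ be locally Lipschitz on $O\setminus S$ with $\limsup_n\|Dv_n^j\|_{O\setminus\Gamma_n}<\infty$. Suppose that $v_n^j\to v^j$ in measure, with $v^j\in GSBV^2(O)$ if $m=1$ and $v^j\in GSBD^2(O)$ if $m=d$. Then $K=S\cup\bigcup_jJ_{v^j}$ satisfies
\[
\liminf_n\frac1{2\eps_n}\Ld\big(U\cap U_{\eps_n}(\Gamma_n)\big)\ge\Hd(U\cap K)\quad\text{for all open }U\subset O.
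\]
\end{lemma}

\section{Locking in three dimensions}\label{sec:lock}

We work in the setting of Theorem~\ref{thm:lock}. Let $u$ be the discrete equilibrium for the crack $S$. Fix a tetrahedron $T$ and a ball $B_{c_0h}(p)\subset T$. Put
\[
\delta=\dist(p,S),\qquad\rho=\dist(p,\Sigma).
\]
Since $S$ is a union of faces, $c_0h\le\delta\le\rho$. We estimate the cost and the release of $T$ in terms of $\rho$.

\begin{lemma}[Cost of one element]\label{lem:cost}
If $\eps_0$ is small, then $A(S\cup T)-A(S)\ge c\,\eps^{1/2}h^{5/2}/\rho$.
\end{lemma}

\begin{proof}
We bound the volume of $B_\eps(p)\setminus U_\eps(S)$ from below. If $\delta>2\eps$, this set is the whole ball, and the claim follows from $h\le\eps\le\rho$.

Otherwise, only one periodic copy of the strip $S$ is relevant. It lies in the half-plane $P$ bounded by the component of $\Sigma$ nearest to $p$. Choose coordinates with $P=\{x_1\le0,\ x_3=0\}$ and $p_2=0$. Write $x'=(x_1,x_3)$, so that $|p'|=\rho$, and put $\delta_0=c_0h$.

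Let $\nu_0\in\R^2$ be the unit vector pointing to $p'$ from the nearest point of the half-line $P'$. It lies on the half-circle $\{\nu_1\ge0\}$, and $p'\cdot\nu_0=\delta$. Hence this half-circle contains an arc of length $\delta_0/(4\rho)$ on which $p'\cdot\nu\ge3\delta_0/4$. Consider the points $x$ with
\[
x_2^2\le\eps\delta_0/4,\qquad x'=p'+r\nu,\qquad\eps-\delta_0/2<r<\eps-\delta_0/4,
\]
where $\nu$ ranges over this arc. They lie in $B_\eps(p)$. They also satisfy $x'\cdot\nu>\eps$, whereas $y'\cdot\nu\le0$ for all $y\in P$. So they do not lie in $U_\eps(S)$. Their volume is at least
\[
\sqrt{\eps\delta_0}\cdot\frac\eps2\cdot\frac{\delta_0}4\cdot\frac{\delta_0}{4\rho}.
\]
Dividing by $2\eps$ concludes the proof.
\end{proof}

\step{Local regularity.} We call $O_R$ a \emph{standard domain} with center $x_0$ in the following three cases:
\begin{itemize}
\item $O_R=B_R(x_0)$, and this ball does not meet $S$;
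\item $x_0\in S$, the ball $B_R(x_0)$ does not meet $\Sigma$, and $O_R$ is one of the two halves of $B_R(x_0)\setminus S$;
\item $x_0\in\Sigma$ and $O_R=B_R(x_0)\setminus S$.
\end{itemize}
We always take $R\le R_*$, with $R_*=R_*(\ell)$ so small that there are only three shapes up to similarity. Set $\kappa=3$ in the first two cases and $\kappa=2$ in the third. Let $O_r=O_R\cap B_r(x_0)$, and let $H_*^1(O_R)$ consist of the functions in $H^1(O_R)$ which vanish on the sphere. A \emph{solution} is a function $v\in H^1(O_R)$ with $\langle Dv,D\varphi\rangle_{O_R}=0$ for all $\varphi\in H^1_*(O_R)$.

We use the classical regularity theory for the Laplace and Lam\'e operators at a straight traction-free crack front \cite{Gri,MR,CDD}. Away from the sphere, solutions are smooth up to the crack faces and satisfy $|\nabla v|\le C\dist(\cdot,\Sigma)^{-1/2}$ near the front. With an $L^2$ body force they are locally of class $H^s$ for all $s<3/2$. By scaling, every solution satisfies
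\begin{equation}\label{reg1}
\|Dv\|_{O_r}\le C(r/R)^{\kappa/2}R^{-1}\|v\|_{L^2(O_R)}\quad\text{for }r\le R/2 .
\end{equation}

Next, let $R\ge C_2h$ with $C_2$ large, and let $\chi$ be a standard cut-off function equal to $1$ on $B_{R/2}(x_0)$ and supported in $B_{2R/3}(x_0)$. Suppose that $z\in H_*^1(O_R)$ solves $\langle Dz,D\varphi\rangle_{O_R}=\int_{O_R}f\cdot\varphi$ for all $\varphi\in H^1_*(O_R)$. The $H^{5/4}$ estimate and quasi-interpolation give a finite-element function $z_h$, supported in $O_R$ up to the crack faces, with
\begin{equation}\label{reg2}
\|D(\chi z-z_h)\|_{O_R}\le C(h/R)^{1/4}R\,\|f\|_{L^2(O_R)} .
\end{equation}

Finally, for $C_2h\le r\le R/2$ and every rigid motion $b$, we have the discrete Caccioppoli inequality
\begin{equation}\label{cacc}
\|Du\|_{O_r}\le Cr^{-1}\|u-b\|_{L^2(O_{2r})} .
\end{equation}
As in \cite{NS}, it follows by testing with the nodal interpolant of $\zeta^2(u-b)$, where $\zeta$ is a cut-off function, and using the inverse inequality.

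\begin{lemma}[Decay down to the mesh size]\label{lem:decay}
In every standard domain,
\[
\|Du\|_{O_r}^2\le C(r/R)^\kappa\|Du\|^2_{O_R}\quad\text{for }c_0h\le r\le R .
\]
\end{lemma}

\begin{proof}
We may assume $R\ge C_2h$. We first approximate $u$ by a solution. Define $w\in H^1_*(O_R)$ by
\[
\langle Dw,D\varphi\rangle_{O_R}=\langle Du,D(\chi\varphi)\rangle_{O_R}\quad\text{for all }\varphi\in H^1_*(O_R).
\]
Then $v=u-w$ is a solution in $O_{R/2}$. Take $z$ as in \eqref{reg2} with $f=w$. Discrete equilibrium gives
\[
\|w\|_{L^2(O_R)}^2=\langle Du,D(\chi z-z_h)\rangle_{O_R}\le C(h/R)^{1/4}R\,\|Du\|_{O_R}\|w\|_{L^2(O_R)} .
\]

Now put $R_k=2^{-k}R$, $\vartheta_k=(h/R_k)^{1/4}$, and $\mu_k=R_k^{-\kappa/2}\|Du\|_{O_{R_k}}$, as long as $R_k\ge C_2h$. Note that $\mu_{k+1}\le C\mu_k$. The construction above, applied in $O_{R_k}$, yields solutions $v_k$ in $O_{R_{k+1}}$ with
\begin{equation}\label{approx}
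\|u-v_k\|_{L^2(O_{R_{k+1}})}\le C\vartheta_kR_k^{1+\kappa/2}\mu_k .
\end{equation}
Write $v_j=v_0+\sum_{k<j}(v_{k+1}-v_k)$. We apply \eqref{reg1} to each difference in $O_{R_{k+2}}$. We also apply it to $v_0-b$, where $b$ is given by the Korn--Poincar\'e inequality for $u$ in $O_R$. This gives
\[
\|Dv_j\|_{O_{R_{j+2}}}\le CR_j^{\kappa/2}\Big(\mu_0+\sum_{k\le j}\vartheta_k\mu_k\Big).
\]
Combining this with \eqref{cacc}, \eqref{approx}, and the Korn--Poincar\'e inequality for $v_j$ in $O_{R_{j+2}}$, we get
\[
\mu_{j+3}\le C\mu_0+C\sum_{k\le j}\vartheta_k\mu_k .
\]
Since $\sum_k\vartheta_k\le C$, the discrete Gr\"onwall inequality yields $\mu_j\le C\mu_0$ for all admissible $j$. The remaining radii are covered by monotonicity in $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lock}]
The total energy is at most $C|\bar F|^2$. We apply Lemma~\ref{lem:decay} three times, skipping a stage whenever its two radii are comparable.
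\begin{itemize}
\item At the point of $\Sigma$ nearest to $p$, we pass from the radius $R_*$ to $3\rho$. The energy in $B_{2\rho}(p)$ is thus at most $C|\bar F|^2\rho^2$.
\item At the point of $S$ nearest to $p$, on both sides of $S$, we pass from $\min\{\rho/2,R_*\}$ to $2\delta+h$. The energy in $B_{\delta+h}(p)$ is thus at most $C|\bar F|^2\delta^3/\rho$.
\item At $p$, we pass from $\min\{\delta,R_*\}$ to $h$.
\end{itemize}
As $T\subset B_h(p)$, we conclude that
\begin{equation}\label{stored}
\|Du\|_T^2\le C|\bar F|^2h^3/\rho .
\end{equation}

It remains to compare the release with the stored energy. By equilibrium,
\[
E(S)-E(S\cup T)=\|Du\|_T^2+\max_v\big(2\langle Du,Dv\rangle_T-\|Dv\|^2_{\Omega\setminus T}\big),
\]
where $v$ ranges over the periodic finite-element functions. The choice $v=0$ gives the first inequality of the theorem.

Since $S$ is planar, each edge of $T$ lies in a face of $T$ which is not contained in $S$. The function $v$ is continuous across that face. Hence, for the direction $\xi$ of the edge, the quantity $\nabla v\cdot\xi$ if $m=1$, or $\xi\cdot Dv\,\xi$ if $m=3$, has the same value in $T$ and in a neighbor of $T$. These six numbers control $Dv$ on $T$, so $\|Dv\|_T^2\le C\|Dv\|_{\Omega\setminus T}^2$. Therefore $E(S)-E(S\cup T)\le C\|Du\|_T^2$. Together with \eqref{stored} and Lemma~\ref{lem:cost}, this proves the theorem.
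\end{proof}

\section{Passage to quasi-static crack growth}\label{sec:conv}

In this section we prove Theorem~\ref{thm:conv}. The $n$-th scheme performs \emph{erosion steps} \eqref{TR} and \emph{loading steps}. In a loading step the time increases continuously by $\tau_n$ while the crack is fixed. The pairs $(t,\Gamma)$ visited in this way are called \emph{states}. They form a totally ordered set, the \emph{history}, along which
\[
\Phi_n(t,\Gamma):=F_n(t,\Gamma)-W_n(t)
\]
is nonincreasing. A \emph{label} $\alpha$ is a sequence of states $(t_n^\alpha,\Gamma_n^\alpha)$, one from each history. Each $t\in[0,1]$ defines the label $(t,\Gamma_n(t))$, which we also denote by $t$.

For a label $\alpha$, let $u_n^\alpha$ be a minimizer for $E_n(t_n^\alpha,\Gamma_n^\alpha)$. We do not assume a discrete maximum principle. So we work with the truncation $\bar u_n^\alpha$ of $u_n^\alpha$ at the levels $\pm\sup_t\|g(t)\|_{L^\infty}$.

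As in \cite{SFO,DF1}, we remove a union of cubes. For $0<\theta\le1/\sqrt d$, let $Z_n^\theta$ be the union of the closed cubes of the grid $\theta\eps_n\Z^d$ which meet $\Gamma_n^\alpha$. It is contained in $U_{\eps_n}(\Gamma_n^\alpha)$. Hence \eqref{bound} gives
\begin{equation}\label{cubes}
\Ld(Z_n^\theta)\le2M\eps_n,\qquad\Hd(\partial Z_n^\theta)\le C_\theta .
\end{equation}

\begin{lemma}[Compactness]\label{lem:comp}
Along a subsequence, $t_n^\alpha\to t_\alpha$, $\bar u_n^\alpha\to u_\alpha$ in $L^1_{\rm loc}$, and $1_{\Omega\setminus\Gamma_n^\alpha}\nabla\bar u_n^\alpha\rightharpoonup\nabla u_\alpha$ in $L^2(\Omega)$. Here $u_\alpha-g(t_\alpha)\in SBV^2(\R^d)$ is bounded and vanishes outside $\overline\Omega$.

If moreover $J_{u_\alpha}\subset K$ and $\limsup_nE_n(t_n^\alpha,\Gamma_n^\alpha)\le E(t_\alpha,K)$, then $u_\alpha$ is a minimizer for $E(t_\alpha,K)$ and $e_n(t_n^\alpha,\Gamma_n^\alpha)\to\nabla u_\alpha$ strongly in $L^2(\Omega)$.
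\end{lemma}

\begin{proof}
For the first part, apply Theorem~\ref{A:comp} to $(\bar u_n^\alpha-g_n(t_n^\alpha))1_{\R^d\setminus Z_n^\theta}$ and use \eqref{cubes}. For the second part, note that $E(t_\alpha,K)\le\|\nabla u_\alpha\|^2$ and
\[
E_n(t_n^\alpha,\Gamma_n^\alpha)=\|\nabla\bar u_n^\alpha\|^2_{\Omega\setminus\Gamma_n^\alpha}+\|\nabla(u_n^\alpha-\bar u_n^\alpha)\|^2_{\Omega\setminus\Gamma_n^\alpha}.
\]
So the first summand tends to $\|\nabla u_\alpha\|^2=E(t_\alpha,K)$, and the second tends to zero.
\end{proof}

Let $\mathcal D$ be a countable family of labels. By a diagonal argument we can pass to a subsequence along which $\mathcal D$ is \emph{prepared}. By this we mean the following. Any two labels are ordered in the same way for all large $n$. For each $\alpha\in\mathcal D$, the convergences in the first part of Lemma~\ref{lem:comp} hold, and the values of $A_n$, $E_n$, $\Phi_n$ at $\alpha$ have limits $\lambda_\alpha$, $E_\alpha$, $\Phi_\alpha$. We then define
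\[
K_\alpha=S\cup\bigcup_{\beta\in\mathcal D,\ \beta\le\alpha}J_{u_\beta}.
\]
Lemmas~\ref{lem:lower} and~\ref{lem:comp} give
\begin{equation}\label{lsc}
\lambda_\alpha\ge\Hd(K_\alpha),\qquad E_\alpha\ge E(t_\alpha,K_\alpha).
\end{equation}
We call $\alpha$ \emph{exact} if equality holds in both. Our goal is to show that all labels are exact. The following result is proved in Section~\ref{sec:stab}.

\begin{theorem}[Stability result]\label{thm:stab}
Let $\mathcal D$ be prepared, $\alpha\in\mathcal D$, $\eta>0$, and let $K'\supset K_\alpha$ be a crack. Along a subsequence, there are discrete cracks $\Gamma_n'\supset\Gamma_n^\alpha$ with
\begin{align*}
\limsup_nE_n(t_n^\alpha,\Gamma_n')&\le E(t_\alpha,K')+\eta,\\
\limsup_nA_n(\Gamma_n')&\le\lambda_\alpha+\Hd(K'\setminus K_\alpha)+\eta .
\end{align*}
\end{theorem}

\begin{corollary}\label{cor:stab}
Let $m_n^\alpha$ be the minimum in \eqref{TR} for the state $(t_n^\alpha,\Gamma_n^\alpha)$. For every $a$-extension $K'$ of $K_\alpha$,
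\begin{equation}\label{star}
\liminf_nm_n^\alpha\le\lambda_\alpha+E(t_\alpha,K')+\Hd(K'\setminus K_\alpha).
\end{equation}
\end{corollary}

\begin{proof}
If $\Hd(K'\setminus K_\alpha)<a$, the cracks $\Gamma_n'$ are admissible in \eqref{TR} for small $\eta$ and large $n$. This gives the claim.

Now let $\Hd(K'\setminus K_\alpha)=a$, and pick $x_0$ in the support of $\Hd|_{K'\setminus K_\alpha}$. Points have zero capacity. So there are Lipschitz functions $0\le\chi_k\le1$ which vanish on balls $B_{r_k}(x_0)$ and converge to $1$ in $H^1_{\rm loc}$. Let $v$ and $v'$ be bounded minimizers for $K_\alpha$ and $K'$. The functions $v+\chi_k(v'-v)$ are admissible for $K_k'=K_\alpha\cup(K'\setminus B_{r_k}(x_0))$, and their gradients converge to $\nabla v'$ in $L^2$. We apply the first case to $K_k'$ and let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
\emph{Step 1: Checkpoints.} Call an erosion step \emph{large} if it raises $A_n$ by more than $a/4$, or if it is not the only erosion step at its grid time. Two consecutive erosion steps at the same time together raise $A_n$ by more than $a$. Indeed, otherwise the result of the second would have been a strictly better competitor in the first. By \eqref{bound}, there are at most $7M/a$ large steps.

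We cut the rest of the history into \emph{stretches}. Each stretch consists of at least one step, contains no large step, and raises $A_n$ by at most $a/2$. This requires at most $C(1+M/a)$ stretches. The endpoints of the large steps and of the stretches are the \emph{checkpoints}. Along a subsequence, their number and the type of each piece do not depend on $n$. They define labels $\alpha_0\le\dots\le\alpha_N$, where $\alpha_0=(0,S)$ and $\alpha_N=(1,\Gamma_n(1))$.

A loading step starts from a stable crack. An erosion step which is not large is preceded by a loading step and ends in a stable crack. Hence the crack of any state $(t,\Gamma)$ in a stretch is stable at some time within $\tau_n$ of $t$. The same is true for the states $(t,\Gamma_n(t))$. By \eqref{id2}, all these states are \emph{almost stable}:
\begin{equation}\label{almost}
F_n(t,\Gamma)\le F_n(t,\Gamma')+o(1)\quad\text{for all $\Gamma'$ admissible in \eqref{TR}},
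\end{equation}
where $o(1)\to0$ uniformly.

By Helly's theorem we may assume that $A_n(\Gamma_n(t))\to\lambda(t)$ for all $t$. Let $I\subset[0,1]$ be a countable dense set which contains $0$, $1$, and the discontinuities of $\lambda$. In Steps 2--4, $\mathcal D$ is any prepared family containing $I$ and the checkpoints.

\smallskip
\emph{Step 2: Almost stable labels.} Let $\alpha\in\mathcal D$ consist of almost stable states. Then \eqref{almost} and \eqref{star} give
\[
E_\alpha\le E(t_\alpha,K')+\Hd(K'\setminus K_\alpha)
\]
for all $a$-extensions $K'$ of $K_\alpha$. Taking $K'=K_\alpha$, we find $E_\alpha=E(t_\alpha,K_\alpha)$. By Lemma~\ref{lem:comp}, the strains converge strongly. Moreover,
\begin{equation}\label{limstab}
F(t_\alpha,K_\alpha)\le F(t_\alpha,K')\quad\text{for all $a$-extensions $K'$ of $K_\alpha$.}
\end{equation}

\smallskip
\emph{Step 3: Large steps preserve exactness.} Let $\alpha=\alpha_{k-1}$ and $\beta=\alpha_k$ be joined by a large step, and suppose that $\alpha$ is exact. Then $t_\alpha=t_\beta$, and \eqref{lsc} gives
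\[
\Hd(K_\beta\setminus K_\alpha)\le\lambda_\beta-\lambda_\alpha\le a .
\]
Since $m_n^\alpha\to E_\beta+\lambda_\beta$, inequalities \eqref{lsc} and \eqref{star} yield
\[
F(t_\beta,K_\beta)\le E_\beta+\lambda_\beta\le F(t_\beta,K')
\]
for all $a$-extensions $K'$ of $K_\alpha$. So $K_\beta$ minimizes $F(t_\beta,\cdot)$ among these extensions. The choice $K'=K_\beta$ shows that $\beta$ is exact.

\smallskip
\emph{Step 4: Stretches preserve exactness and energy.} Let $\alpha=\alpha_{k-1}$ and $\beta=\alpha_k$ be joined by a stretch, and suppose that $\alpha$ is exact. By \eqref{lsc},
\begin{equation}\label{half}
\Hd(K_\beta\setminus K_\alpha)\le\lambda_\beta-\lambda_\alpha\le a/2 .
\end{equation}

Consider two states $(t,\Gamma)\le(t',\Gamma')$ of the stretch. Put $\Delta=A_n(\Gamma')-A_n(\Gamma)$ and $\omega=\int_t^{t'}\|\nabla\dot g\|\dd s$. For $s\in(t,t')$, the state $(s,\Gamma_n(s))$ lies between the two. So \eqref{id1} and \eqref{almost} give $\|e_n(s)-e_n(s,\Gamma')\|^2\le\Delta+o(1)$. With \eqref{id2} we deduce
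\[
\Big|\big[\Phi_n(t',\Gamma')-\Phi_n(t,\Gamma)\big]-\big[F_n(t,\Gamma')-F_n(t,\Gamma)\big]\Big|\le2\Delta^{1/2}\omega+o(1).
\]
The first bracket is nonpositive, and the second is at least $-o(1)$ by \eqref{almost}. Therefore
\begin{gather}
|\Phi_n(t',\Gamma')-\Phi_n(t,\Gamma)|\le2\Delta^{1/2}\omega+o(1),\label{inc1}\\
\Delta\le E_n(t,\Gamma)-E_n(t,\Gamma')+2\Delta^{1/2}\omega+o(1).\label{inc2}
\end{gather}

We apply this to labels $\alpha\le\gamma\le\gamma'\le\beta$. From now on $\Delta=\lambda_{\gamma'}-\lambda_\gamma$, and $\omega$ refers to the interval $[t_\gamma,t_{\gamma'}]$. By Step~2, the strains converge strongly at $\gamma'$. Using \eqref{id3} for $E_n$ and for $E$, we get
\[
\liminf_nE_n(t_n^\gamma,\Gamma_n^{\gamma'})\ge E(t_\gamma,K_{\gamma'})-\omega^2 .
\]
By \eqref{half}, $K_{\gamma'}$ is an $a$-extension of $K_\gamma$. So \eqref{limstab} and \eqref{inc1}--\eqref{inc2} give
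\begin{equation}\label{inc3}
\lambda_{\gamma'}-\lambda_\gamma\le\Hd(K_{\gamma'}\setminus K_\gamma)+2\Delta^{1/2}\omega+\omega^2,\qquad|\Phi_{\gamma'}-\Phi_\gamma|\le2\Delta^{1/2}\omega .
\end{equation}

Now fix a label $\gamma$ between $\alpha$ and $\beta$. Inserting labels from $I\cap(t_\alpha,t_\gamma)$, we join $\alpha$ to $\gamma$ by a finite increasing chain for which $\max_i\omega_i$ is arbitrarily small. Then $\sum_i\omega_i^2$ and $\sum_i\Delta_i^{1/2}\omega_i\le(a\sum_i\omega_i^2)^{1/2}$ are arbitrarily small as well. Summing \eqref{inc3} along the chain, we obtain
\[
\lambda_\gamma-\lambda_\alpha\le\Hd(K_\gamma\setminus K_\alpha),\qquad\Phi_\gamma=\Phi_\alpha .
\]
With \eqref{lsc} and Step~2, this shows that $\gamma$ is exact.

The label $\alpha_0$ is exact, since $E_{\alpha_0}=0$ and $\lambda_{\alpha_0}=\Hd(S)$. By induction on $k$, all labels of $\mathcal D$ are exact.

\smallskip
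\emph{Step 5: Conclusion.} Let $\mathcal D$ consist of $I$ and the checkpoints, and fix a subsequence along which it is prepared. Define $K(t)$ as the union of the sets $K_s$ over $s\in I\cap[0,t]$. Then $\Hd(K(t))=\lambda(t)$ for all $t$, because $\lambda$ is continuous outside $I$. This proves (ii) and Definition~\ref{def}(a). For $t\in I$, Step~2 gives (i) and Definition~\ref{def}(b).

Let $t\notin I$. Any subsequence has a further subsequence along which $\mathcal D\cup\{t\}$ is prepared, and Steps 2--4 apply to this family. Its cracks $\tilde K_\alpha$ satisfy $\tilde K_\alpha\supset K_\alpha$ for $\alpha\in\mathcal D$, and $\tilde K_t\supset K(t)$. By exactness the measures agree, so these inclusions are equalities. Hence (b) holds at $t$, and $e_n(t)\to\nabla u(t)$ along the further subsequence. As $\nabla u(t)$ is determined by $K(t)$, property (i) holds along the whole subsequence.

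Lemma~\ref{lem:lower} bounds the measures in (iii) from below on open sets, and their total masses converge by (ii). This proves (iii).

By (i) and dominated convergence, $W_n\to W$ uniformly. Thus $\Phi_\alpha=F(t_\alpha,K_\alpha)-W(t_\alpha)$ for every label considered. Take $s_k=t_{\alpha_k}$, and take $K_{\alpha_k}$ as the $k$-th crack in Definition~\ref{def}(d). Steps 3 and 4 give the two alternatives there. Each label $t$ lies in a stretch or coincides with an endpoint of a large step, which gives the last assertion of (d). Finally, (c) follows from (d).
\end{proof}

\section{The stability result}\label{sec:stab}

We prove Theorem~\ref{thm:stab}. We first transfer the jump of the competitor in $SBV$. We then discretize the result on a grid of size $\theta\eps_n$, which is much coarser than the mesh but finer than the neighborhood.

Write $\Gamma_n=\Gamma_n^\alpha$, $K=K_\alpha$, and $t=t_\alpha$. Fix small parameters $\theta,\sigma>0$ and set $\delta=\theta\eps_n$. For large $n$ we have $h_n\le\delta$. Constants $C$ do not depend on $\theta$, $\sigma$, or $n$. Let $\phi+g(t)$ be a bounded minimizer for $E(t,K')$. Choose $p\in C_c^\infty(\Omega;\R^d)$ with $\|\nabla\phi-p\|_{L^2}\le\sigma$.

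\step{Jump transfer.} Choose labels $\beta_1,\dots,\beta_J\le\alpha$ such that $S$ and the sets $J_{u_{\beta_j}}$ cover $K$ up to measure $\sigma$. For almost every choice of coefficients $c_j\in\R$, the function $z=\sum_jc_j(u_{\beta_j}-g(t_{\beta_j}))$ has jump set $\bigcup_jJ_{u_{\beta_j}}$. Let $Z_n=Z_n^\theta$ be as in \eqref{cubes}, and put
\[
z_n=1_{\R^d\setminus Z_n}\sum_jc_j\big(\bar u_n^{\beta_j}-g_n(t_n^{\beta_j})\big).
\]
Then $z_n\to z$ in $L^1$, the gradients $\nabla z_n$ are bounded in $L^2$, and $J_{z_n}\subset\partial Z_n\cap\overline\Omega$. Theorem~\ref{A:transfer} provides functions $\psi_n$ which vanish outside $\overline\Omega$ and satisfy $\nabla\psi_n\to\nabla\phi$ in $L^2$.

Let $H\subset K'\setminus K$ be a compact subset of finitely many $C^1$ hypersurfaces with $\Hd((K'\setminus K)\setminus H)\le\sigma$. Since $S\subset Z_n$, the remainder $R_n=J_{\psi_n}\setminus(Z_n\cup H)$ satisfies
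\begin{equation}\label{rem}
\limsup_n\Hd(R_n)\le2\sigma .
\end{equation}

\step{Good and bad nodes.} For $y\in\delta\Z^d$, let $B_y$ be the ball with center $y$ and radius $4\sqrt d\,\delta$. We call $y$ \emph{heavy} if $\Hd(R_n\cap B_y)\ge c_*\delta^{d-1}$. We call $y$ \emph{bad} if it is heavy or if $B_y$ meets $Z_n\cup H$, and \emph{good} otherwise. Let $b_y^2$ be the mean of $|\nabla\psi_n-p(y)|^2$ over $B_y$.

Given $\kappa>0$, Theorem~\ref{A:poinc} allows us to choose $c_*$ such that each good node has a value $m_y\in\R$ with
\begin{equation}\label{median}
|\psi_n(x)-m_y-p(y)\cdot(x-y)|\le C\delta b_y
\end{equation}
for all $x\in B_y$ outside a set of measure $\kappa\delta^d$. We fix $\kappa<1/2$ as follows. If $\dist(y,\R^d\setminus\Omega)\le\sqrt d\,\delta$, then for large $n$ we have $p(y)=0$, and $\psi_n$ vanishes on a subset of $B_y$ of measure at least $c_\Omega\delta^d$. We take $\kappa<c_\Omega$. Then $|m_y|\le C\delta b_y$ for such nodes, and we can and do take $m_y=0$ in \eqref{median}. At bad nodes we set $m_y=0$.

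If $y$ and $y'$ are good vertices of the same cube, then \eqref{median} holds for both at some common point. Hence
\begin{equation}\label{neighb}
|m_{y'}-m_y-p(y)\cdot(y'-y)|\le C\delta\big(b_y+b_{y'}+\delta\|\nabla p\|_{L^\infty}\big).
\end{equation}

\step{Definition of the competitors.} Let $\tilde\psi_n$ be the continuous, piecewise multilinear function with nodal values $m_y$. It vanishes on all cubes meeting $\R^d\setminus\Omega$. So its nodal interpolant $\phi_n$ on the triangulation belongs to $V_n$. Let $\Gamma_n'$ be the union of $\Gamma_n$ and of all simplices of $\overline\Omega$ which meet a cube with a bad vertex.

\step{Elastic energy.} On a cube with only good vertices, \eqref{neighb} gives
\[
|\nabla\tilde\psi_n-p|\le C\Big(\sum_yb_y+\delta\|\nabla p\|_{L^\infty}\Big),
\]
where the sum runs over its vertices. A simplex of $\overline\Omega$ not contained in $\Gamma_n'$ meets only such cubes, and only boundedly many of them. Nodal interpolation preserves affine functions and increases Lipschitz constants by a bounded factor. So $\nabla\phi_n-p$ obeys the same kind of estimate on this simplex. Since the balls $B_y$ have bounded overlap,
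\[
\limsup_n\|\nabla\phi_n-p\|_{\Omega\setminus\Gamma_n'}\le C\limsup_n\|\nabla\psi_n-p\|_{L^2}\le C\sigma .
\]
Using $g_n(t_n^\alpha)+\phi_n$ as a competitor, we obtain
\begin{equation}\label{el}
\limsup_nE_n(t_n^\alpha,\Gamma_n')^{1/2}\le E(t,K')^{1/2}+C\sigma .
\end{equation}

\step{Surface energy.} Let $L=7\sqrt d$ and assume $L\theta\le1$. Every point of $\Gamma_n'$ lies within distance $L\delta$ of $\Gamma_n$, of $H$, or of a heavy node. There are at most $C\Hd(R_n)\delta^{1-d}$ heavy nodes. With $r_n=(1+L\theta)\eps_n$, it follows that
\[
\Ld(U_{\eps_n}(\Gamma_n'))\le\Ld(U_{r_n}(\Gamma_n))+\Ld(U_{r_n}(H))+C\Hd(R_n)\theta^{1-d}\eps_n .
\]
We apply \eqref{kneser} to the first term, \eqref{mink} to the second, and \eqref{rem} to the third. This gives
\begin{equation}\label{su}
\limsup_nA_n(\Gamma_n')\le(1+L\theta)^d\lambda_\alpha+(1+L\theta)\Hd(K'\setminus K)+C\theta^{1-d}\sigma .
\end{equation}
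Choosing first $\theta$ and then $\sigma$ small in \eqref{el} and \eqref{su}, we conclude the proof of Theorem~\ref{thm:stab}.\qed

\section{Proof of further results}\label{sec:further}

\begin{proof}[Proof of Corollary \ref{cor:griffith}]
(i) The bound $G\le1$ follows from local stability. Let $t<s$ lie in the same interval $(s_{k-1},s_k)$. Put $\Delta=\Hd(K(s)\setminus K(t))\le a$ and $\omega=\int_t^s\|\nabla\dot g\|\dd r$. By \eqref{id1} and local stability, for $r\in[t,s]$ the equilibrium gradients for $K(r)$ and $K(s)$ at time $r$ differ by at most $\Delta^{1/2}$ in norm. The energy balance and \eqref{id2} then give
\begin{equation}\label{rate}
\big|E(t,K(t))-E(t,K(s))-\Delta\big|\le2\Delta^{1/2}\omega .
\end{equation}

Reparametrize time by $f(t)=t+\mu([0,t])+\int_0^t\|\nabla\dot g\|\dd r$. In the new variable, $\mu([0,\cdot])$ is Lipschitz, so it has a positive derivative $\mu$-almost everywhere. Consequently, for $\mu$-a.e.\ $t$ there is $C_t$ such that, as $s\downarrow t$, we have $0<\Delta\to0$ and $\omega\le f(s)-f(t)\le C_t\Delta$. Dividing \eqref{rate} by $\Delta$, we get $G(t,K(t))\ge1$.

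(ii) If $t^2G_a(1,S)>1$, then $S$ violates local stability at time $t$. For the converse, note that
\[
W(s)=\int_0^s2rE(1,K(r))\dd r\le s^2E(1,S).
\]
By Definition~\ref{def}(d), $\Phi_k$ and $\Phi(t)$ are at most $\Hd(S)$. So each pair $(s,K')$ of the form $(s_k,K_k)$ or $(t,K(t))$ satisfies
\[
\Hd(K'\setminus S)\le s^2\big(E(1,S)-E(1,K')\big).
\]
If $K'$ is an $a$-extension of $S$ and $s^2G_a(1,S)<1$, this forces $K'=S$. Now let $t^2G_a(1,S)<1$. By induction, $K_k=S$ whenever $s_k\le t$. Hence $K(t)$ is an $a$-extension of $S$, and so $K(t)=S$.
\end{proof}

\appendix
\section{Quoted results and remaining proofs}\label{app}

Let $O\supset\overline\Omega$ be an open ball.

\begin{theorem}[Compactness, {\cite[Theorems 4.7, 4.8]{AFP}}]\label{A:comp}
Let $v_n\in SBV^2(O)$ be such that $\|v_n\|_{L^\infty}+\|\nabla v_n\|_{L^2}+\Hd(J_{v_n})$ is bounded. Then a subsequence converges in $L^1$ to some $v\in SBV^2(O)$, and $\nabla v_n\rightharpoonup\nabla v$ in $L^2$. Moreover, $\Hd(J_v\cap U)\le\liminf_n\Hd(J_{v_n}\cap U)$ for all open $U\subset O$.
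\end{theorem}

By inner regularity, it follows that $J_v\subset K$ whenever $J_{v_n}\subset K$ for all $n$ and $\Hd(K)<\infty$. The next statement follows from \cite[Theorem 4.14, Remark 4.15]{AFP} and Chebyshev's inequality.

\begin{theorem}[Poincar\'e inequality]\label{A:poinc}
For each $\kappa>0$ there are $c,C>0$ as follows. Let $v\in SBV^2(B_r)$ with $\Hd(J_v)\le cr^{d-1}$, and let $m$ be a median of $v$. Then $|v-m|\le Cr^{1-d/2}\|\nabla v\|_{L^2(B_r)}$ outside a set of measure at most $\kappa r^d$.
\end{theorem}

\begin{theorem}[Jump transfer, {\cite[Theorem 2.1]{FL}}]\label{A:transfer}
Let $z_n\to z$ be as in Theorem~\ref{A:comp}, with $J_{z_n}\subset\overline\Omega$. Let $\phi\in SBV^2(O)$. Along a subsequence, there are $\psi_n\in SBV^2(O)$ with $\psi_n=\phi$ on $O\setminus\overline\Omega$, $\nabla\psi_n\to\nabla\phi$ in $L^2$, and
\[
\Hd\big((J_{\psi_n}\setminus J_{z_n})\setminus(J_\phi\setminus J_z)\big)\to0 .
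\]
\end{theorem}

For a compact set $X\subset\R^d$, $r>0$, and $\lambda\ge1$, we have Kneser's inequality \cite{Kne}
\begin{equation}\label{kneser}
\Ld(U_{\lambda r}(X))\le\lambda^d\Ld(U_r(X)).
\end{equation}
If $X$ is a compact subset of finitely many $C^1$ hypersurfaces, then by \cite[Theorem 2.106]{AFP}
\begin{equation}\label{mink}
\lim_{r\to0}\frac{\Ld(U_r(X))}{2r}=\Hd(X).
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:lower}]
It suffices to treat finitely many $j$. We pass to a subsequence which realizes the lower limit and along which $v_n^j\to v^j$ almost everywhere. Fix a unit vector $\xi$. If $m=d$, we choose it such that $[v^j]\cdot\xi\ne0$ a.e.\ on $J_{v^j}$, which holds for a.e.\ $\xi$. On a.e.\ line $\ell$ parallel to $\xi$, the points of $\ell\cap J_{v^j}$ are jump points of the slice of $v^j$ if $m=1$, and of $v^j\cdot\xi$ if $m=d$, see \cite{AFP,DM}.

For $\eta>0$ put
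\[
f_n(\ell)=\frac1{2\eps_n}\mathcal H^1\big(\ell\cap U\cap U_{\eps_n}(\Gamma_n)\big)+\eta\sum_j\int_{\ell\cap O\setminus\Gamma_n}|Dv_n^j|^2\dd\mathcal H^1 .
\]
Fix a line as above with $\liminf_nf_n(\ell)<\infty$, and a subsequence realizing this limit. Each $x\in\ell\cap U\cap K$ satisfies $\dist(x,\ell\cap\Gamma_n)\to0$. This is clear for $x\in S$. If it failed for some $x\in J_{v^j}$, infinitely many slices would have derivatives bounded in $L^2$ on a fixed interval around $x$, and their limit could not jump there.

Thus $\ell\cap U_{\eps_n}(\Gamma_n)$ contains an interval of length $2\eps_n$ close to each such $x$. Hence $\liminf_nf_n(\ell)\ge\#(\ell\cap U\cap K)$. We integrate over the lines, use Fatou's lemma and the area formula, and let $\eta\to0$. This gives the lower bound $\int_{U\cap K}|\nu_K\cdot\xi|\dd\Hd$. The claim follows by applying this on disjoint open subsets of $U$ with directions from a countable dense set, see \cite[Lemma 2.35]{AFP}.
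\end{proof}

\end{document}
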